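# Inverses of elliptic operators on boundary groupoids: an unconditional calculus, smoothness across the strata, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** So described generalized inverses of Fredholm elliptic operators on uniformly degenerate boundary groupoids of polynomial growth, assuming an extension property. We show that on every Hausdorff boundary groupoid these inverses lie in the exponentially decaying calculus. We then prove that their kernels are $C^\infty$ across all strata when the anchor has finite type and the isotropy acts unipotently. Finally, we disprove So's smooth extension conjecture. In our example neither the Green kernel nor the heat kernel is Hölder continuous.

## 1. Introduction

### Setting

Let $G\rightrightarrows M$ be a Hausdorff, second countable Lie groupoid with $M$ compact and connected source fibres $G_x$. The base may have corners, in which case coordinate balls are intersected with a quadrant. The fibres have no boundary. Let $A$ be the Lie algebroid and $\nu:A\to TM$ its anchor.

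A metric on $A$ gives complete right-invariant metrics on the fibres. Put $\ell(g)=d(g,1_{s(g)})$. This function is subadditive and bounded on compact sets, and the sets $\{\ell\le T\}$ are compact.

Let $\Psi^m$ denote the uniformly supported classical operators $P=(P_x)$ of order $m$. We use three standard facts [NWX, V]:

- $C_c^\infty(G)$ is an ideal in this calculus;
- elliptic operators are invertible modulo this ideal;
- operators of order $\le0$ have finite norm $\|P\|=\sup_x\|P_x\|_{L^2\to L^2}$.

We write the scalar case. For vector bundles, embed them in trivial bundles and use matrices.

A *boundary groupoid* [So1] has finitely many orbits $M_0,\dots,M_r$ with nested closures. It is the pair groupoid over the open dense orbit $M_0$, and its isotropy groups are connected. For $x\in M_0$, $P_x$ is the vector representation $\nu(P)$ on $L^2(M_0)$. Let $\rho_j$ be the distance to $\overline{M_j}$, smoothed away from that set. *Uniform degeneracy* means that on $M_{j-1}$, for some $\lambda,\lambda'\ge2$,
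$$|d\rho_j(\nu a)|\le C\rho_j^{\lambda}|a|,\qquad |\nu a|\ge c\rho_j^{\lambda'}|a|\ \text{ for }a\perp\ker\nu .$$

### Previous results

So [So1, Theorems 4.9, 4.11, 4.13] describes inverses and generalized inverses by exponentially decaying kernels. He assumes polynomial growth, uniform degeneracy and an extension property. He proves the extension property only for two strata with nilpotent isotropy, and only in a version that does not require smoothness across the strata. His general theorem assumes the *smooth* extension property, which his Conjecture 4.3 asserts for all boundary groupoids of polynomial growth.

Exponential decay on a single fibre is due to Shubin [Sh]. Lauter, Monthubert and Nistor [LMN] construct spectrally invariant Schwartz algebras under polynomial growth, with transversally continuous kernels. For arbitrary $G$, Vassout [V] and Lescure–Vassout [LV] obtain remainders that are continuous on $G$ and smooth over each orbit.

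Smoothness across the strata is known in particular geometries. These include the fibred cusp [MM], $c_n$ [LMN] and fibred corner [DLR] calculi, and the tangent groupoid [Mo]. Debord and Skandalis [DS, §5.4] ask whether $(1+\Delta)^{-1}$ is smooth off the units in general. The corresponding problem for heat kernels is posed in [So2, Conjecture 1.6] and recorded as open in [Bo].

### New results

**Theorem A.** For every $G$ there is a $*$-algebra $\mathcal J\supset C_c^\infty(G)$ of continuous kernels, stable under left and right multiplication by every $\Psi^m$, with the following properties.

1. For each $\kappa\in\mathcal J$ there is $\varepsilon>0$ such that, for all invariant differential operators $D,D'$, the kernel $D\kappa D'$ is continuous and $|D\kappa D'|\le C_{D,D'}e^{-\varepsilon\ell}$.
2. If $\kappa\in\mathcal J$ and $1+\kappa$ is invertible in the unitization of $C_r^*(G)$, its inverse lies in $1+\mathcal J$.
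3. Let $P\in\Psi^m$, $m\ge0$, be elliptic. Suppose that, for some $c>0$ and all $x$ in a dense subset of $M$,
$$\|P_xu\|\ge c\operatorname{dist}_{L^2}(u,\ker P_x)\qquad(u\in H^m(G_x)).\tag{1}$$
Then the orthogonal projections onto $\ker P$ and $\ker P^*$ lie in $\mathcal J$, and the generalized inverse $P^+$ lies in $\Psi^{-m}+\mathcal J$.

By part 1, $\mathcal J$ is contained in So's exponentially decaying calculus $\Psi^{-\infty}_{\bullet;\mathbf 0}$. On a boundary groupoid, (1) holds whenever $\nu(P)$ is Fredholm. Thus membership of $P^+$ in that calculus needs no assumption on growth, degeneracy, isotropy, extensions or the number of strata.

The main result concerns smoothness. Write $|\cdot|_{x,k}$ for the norm of a $k$-jet at $x$.

**Definition.** $G$ has *finite type* if there are closed invariant sets $\emptyset=Z_0\subset Z_1\subset\dots\subset Z_h=M$ satisfying the following two conditions, where $\rho(x)=\min\{\frac12,d(x,Z_{j-1})\}$ for $x\in Z_j\setminus Z_{j-1}$.

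- **(F1)** For each $k$ there are $k',N$ such that $|a|_{x,k}\le\rho(x)^{-N}|\nu a|_{x,k'}$ for all $x\in M$ and $a\in\Gamma(A)$.
- **(F2)** There is $N$ such that any $x,y$ in one orbit with $d(x,y)\le\rho(x)^N$ are joined by an arrow $g$ with $\ell(g)\le\rho(x)^{-N}d(x,y)$.

**Proposition 1.** $G$ has finite type in each of the following cases.

(a) There are finitely many orbits, $\nu$ is injective on a dense set, and near each point $\nu$ is real analytic in some chart and frame.

(b) $G$ is a boundary groupoid with two strata, and $|\nu a|\ge c\rho_1^N|a|$ on $M_0$ for some $c,N>0$.

An arrow $g:x\to y$ acts on the normal spaces $\mathcal N_x=T_xM/\operatorname{im}\nu_x$ by its linear holonomy $\operatorname{hol}(g):\mathcal N_x\to\mathcal N_y$.

**Theorem B.** Suppose that $G$ has finite type, and that each isotropy group $G_x^x$ is connected and acts unipotently on $\mathcal N_x$. Then $\mathcal J\subset C^\infty(G)$. In particular, in Theorem A(3), $P^+$ is a uniformly supported operator plus an exponentially decaying kernel that is smooth on all of $G$.

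Such a kernel has a Taylor expansion at every stratum. It lies in So's full calculus, being its own smooth leading term. The theorem allows any number of strata and requires no blow-up description of $G$. For example, it covers So's Poisson spheres $f\,\partial_x\wedge\partial_y$ whenever $|f|\ge c|(x,y)|^N$ near the zero of $f$, and finite products of the analytic ones. We do not claim decay at infinity for transverse derivatives.

Uniform degeneracy also permits the isotropy to rotate the normal spaces. Theorem B does not cover that case, and its conclusion can then fail.

**Theorem C.** There is a Hausdorff, uniformly degenerate boundary groupoid over $S^4$, with two strata, polynomial growth and locally analytic anchor, and a metric on its algebroid, such that:

1. there is a point of $G\setminus M$ near which the kernels of $(1+\Delta)^{-1}$ and of $e^{-\theta\Delta}$, for every $\theta>0$, are not Hölder continuous of any positive exponent;
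2. the smooth extension property fails.

Hence Conjecture 4.3 of [So1] is false, and groupoid heat kernels need not be smooth.

## 2. Proof of Theorem A

We deduce decay from polynomial approximation, as Demko, Moss and Smith did for band matrices [DMS].

Let $\mathcal A$ consist of the sums $\sum_{n\ge0}u_n$ for which there are a finite set $F\subset C_c^\infty(G)$ and constants $C$ and $q<1$ such that:

- $u_n$ is a linear combination of convolution words in $F$ of length at most $C(n+1)$, the empty word being $1$;
- the absolute values of its coefficients sum to at most $C^{n+1}$;
- $\|u_n\|\le Cq^n$.

Cauchy products show that $\mathcal A$ is a unital $*$-algebra. Put
$$\mathcal J=C_c^\infty(G)+\operatorname{span}\{fuf':f,f'\in C_c^\infty(G),\ u\in\mathcal A\}.$$
This is a $*$-subalgebra of $\mathcal A$. It is stable under multiplication by $\Psi^m$, and $\mathcal J\mathcal A\mathcal J\subset\mathcal J$.

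**Part 1.** Cauchy–Schwarz on the fibres gives
$$\|fu_nf'\|_\infty\le C_{f,f'}\|u_n\|\le C'q^n.\tag{2}$$
The kernel $fu_nf'$ is smooth and supported in $\{\ell\le C''(n+1)\}$. So the series converges uniformly, and its sum decays exponentially. Replacing $f,f'$ by $Df,f'D'$ changes neither $q$ nor $C''$.

**Part 2.** Let $v=\sum v_n\in\mathcal A$ with $\|v\|<1$. After grouping initial terms and reindexing, we may assume that $v_0=0$ and $\sum\|v_n\|z^n<1$ for some $z>1$. Put $u_0=1$ and
$$u_n=\sum_{n_1+\dots+n_j=n,\ n_i\ge1}v_{n_1}\cdots v_{n_j}.$$
There are at most $2^n$ summands. Each has word length at most $2Cn$ and coefficient sum at most $C^{2n}$. Also $\sum\|u_n\|z^n<\infty$. Hence $(1-v)^{-1}=\sum u_n\in\mathcal A$.

Taking $v=1-u^*u/\|u\|^2$ shows that $u^{-1}\in\mathcal A$ for every invertible $u\in\mathcal A$. Finally,
$$(1+\kappa)^{-1}=1-\kappa+\kappa(1+\kappa)^{-1}\kappa\in1+\mathcal J.$$

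**Part 3.** Choose a parametrix $Q\in\Psi^{-m}$. Put $S=1-PQ$ and $S'=1-QP$, so that $SP=PS'$. Define
$$W=P^*(Q^*Q+S^*S),\qquad B=WP=(QP)^*QP+(SP)^*SP.$$
Then $W\in Q+C_c^\infty(G)$ and $B=1+f$ with $f\in C_c^\infty(G)$. The identity $P=PQP+SP$ gives $\ker B_x=\ker P_x$. On a fibre satisfying (1), the decomposition $u=QPu+S'u$ gives
$$\operatorname{dist}(u,\ker P)\le\|QPu\|+c^{-1}\|PS'u\|\le C\langle Bu,u\rangle^{1/2}.$$

Put $T=1-B/(1+\|B\|)$. On these fibres it follows that $\|T^{n+1}-T^n\|\le q^n$, with a fixed $q<1$. For $u\in\mathbb C+C_c^\infty(G)$ the function $x\mapsto\|u_x\|$ is lower semicontinuous, as one sees by testing on $C_c^\infty(G)$. So the bound holds on every fibre.

Therefore the projection $\Pi=\lim T^n$ onto $\ker P$ lies in $\mathcal A$. Since $f\Pi=\Pi f=-\Pi$, we get $\Pi=f\Pi f\in\mathcal J$. The adjoint $P^*$ also satisfies (1), so its kernel projection $\Pi'$ lies in $\mathcal J$.

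The operator $B+\Pi$ is invertible, and $(B+\Pi)^{-1}WP=1-\Pi$. Hence every $P_x$ has closed range, and by part 2
$$P^+=(B+\Pi)^{-1}W(1-\Pi')\in Q+\mathcal J.\qquad\blacksquare$$

**Null vectors.** If $G$ is a boundary groupoid and $\nu(P)$ is Fredholm, finitely many of the functions $\Pi(\cdot,y)$ span its null space. If $G$ is uniformly degenerate, $1/\rho_1$ is Lipschitz on $M_0$. Null vectors and all their $A$-derivatives are then $O(e^{-c/\rho_1})$. This improves the bound $O(\rho_1^\infty)$ of [So1, Lemma 4.10].

## 3. Proof of Proposition 1

We use the Łojasiewicz inequality [BM, Theorem 6.4]: if $u,v$ are continuous subanalytic functions on a compact subanalytic set and $u^{-1}(0)\subset v^{-1}(0)$, then $|u|\ge c|v|^N$ for some $c,N>0$.

**(a)** Both conditions are local and independent of coordinates, so we work in compact analytic coordinate cubes. Put $Z_j=\{\operatorname{rank}\nu<j\}$ and $\Sigma=\{\operatorname{rank}\nu=j\}$.

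Take a small affine slice through $x\in\Sigma$, complementary to $\operatorname{im}\nu_x$. It meets $\Sigma$ in a countable semianalytic set, so $x$ is isolated in the intersection. Flow the slice along $j$ anchor fields spanning $\operatorname{im}\nu_x$. This shows that $\Sigma$ is an embedded submanifold whose components are orbits. In particular the orbits are semianalytic.

*(F1).* Some maximal minor of $\nu$ has finite vanishing order $p$ at $x$. Put $k'=k+p$. Cramer's rule gives
$$j^{k'}_x(\nu a)=0\ \Longrightarrow\ j^k_xa=0.$$
Local bisections intertwine the linear maps $j^{k'}_ya\mapsto j^{k'}_y(\nu a)$ at different points $y$ of the orbit $O$ of $x$. So the implication holds along $O$, and these maps have constant rank there.

The sum of the squares of the minors of that rank is analytic, and on $\overline O$ it can vanish only in $Z_j$. By the Łojasiewicz inequality, the least nonzero singular value is at least $\rho^N$ on $O$. This proves (F1).

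*(F2).* Consider the semianalytic set
$$\{(x,y)\in\Sigma^2:x\ne y,\ y-x\perp\operatorname{im}\nu_x\}.$$
Because $\Sigma$ is embedded, the closure of this set meets the diagonal only over $Z_j$. Hence $|x-y|\ge\rho(x)^{N_0}$ on it, for some $N_0$.

Let $y\in\Sigma$ with $|x-y|\le\rho(x)^N$, where $N$ is large. The least nonzero singular value of $\nu_x$ is also bounded below by a power of $\rho(x)$. The quantitative inverse function theorem gives an arrow of length at most $\rho(x)^{-C}|x-y|$ from $y$ to a point $y'$ with $y'-x\perp\operatorname{im}\nu_x$. Then $|y'-x|<\rho(x)^{N_0}$, so $y'=x$.

**(b)** Take $Z_1=M_1$. On $M_0$, (F1) follows by differentiating $\nu^{-1}$, and (F2) by lifting short segments. At points of the compact orbit $M_1$, $\det\nu$ has finite vanishing order. The constant rank argument above and compactness give (F1) there. Compactness also gives (F2). $\blacksquare$

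## 4. A bisection is controlled by its base map

A *bisection* is a local section $b$ of $s$ such that $\phi_b=t\circ b$ is a local diffeomorphism. The product is $(bc)(y)=b(\phi_c(y))c(y)$. For $a\in\Gamma(A)$, the bisection $\exp a$ is obtained by flowing the units for time one along the right-invariant field of $a$.

Fix finitely many charts of $M$ with frames of $A$, and scale the metric of $M$ so that unit balls lie well inside the charts. Near the units, use corresponding coordinates $(y,\xi)$ on $G$ with
$$s(y,\xi)=y,\qquad 1_y=(y,0),\qquad t(y,\xi)=y+\nu_y\xi+O(|\xi|^2).$$
If $b(y)=(y,\xi(y))$ near $x$, put $|b-1|_{x,k}=|\xi|_{x,k}$. A bound on this quantity includes the assertion that $b(x)$ lies in the chart.

In Sections 4 and 5 we assume the hypotheses of Theorem B. The anchor is then injective on a dense set: otherwise it would kill a nonzero local section, contradicting (F1).

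**Proposition 2.** For each $k$ there are $k',N$ with the following property. Let $R\ge2$, and let $b$ be a bisection on $B(x,1/R)$. Suppose that $(d\phi_b)^{-1}$ and the derivatives of $\phi_b$ of order at most $k'$ are bounded by $R$. If $b(x)$ lies in a compact set $K\subset G$, then the derivatives of $b$ at $x$ of order at most $k$ are bounded by $C_KR^N$.

The exponents $k'$ and $N$ do not depend on $K$. In this section $C$ depends only on $G$ and on orders of differentiation, and may change from line to line. Constant factors are absorbed into powers of $R$ or $1/\rho$.

### 4.1 Nilpotent flows

Let $L$ be a nilpotent matrix of fixed size with $\|L\|\le R^C$. Then $e^{\tau L}$ and the inverse of the unipotent matrix $\int_0^1e^{\tau L}d\tau$ are polynomials in $L$ of bounded degree. This has two consequences for $\delta\le R^{-N}$, with $N$ large.

**(N1)** Suppose $\|L(\tau)-L\|\le\delta$ on $[0,1]$, and let $U$ be the propagator of $\dot v=L(\tau)v$. Then $U$ and the inverses of $\int_0^1U(\tau,0)d\tau$ and $\int_0^1U(1,\tau)d\tau$ are bounded by $R^C$.

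**(N2)** Suppose a vector field has $C^k$ norm at most $R^C$, with $k\ge2$. Suppose that at a point $o$ it has size at most $\delta$, and that its derivative there is within $\delta$ of $L$. Then trajectories starting within $\delta$ of $o$ stay within $R^C\delta$ of $o$ for $|\tau|\le1$. Along them, the derivatives of the flow of order at most $k$ are bounded by $R^C$.

Statement (N1) and the first assertion of (N2) follow from Duhamel's formula. The second assertion follows inductively by applying (N1) to the variational equations.

Call $a\in\Gamma(A)$ *nilpotent at $z$* if $\nu a(z)=0$ and the linearization of $\nu a$ at $z$ is nilpotent. The Lie derivative along $\nu a$ is then nilpotent on jets at $z$ of functions and of vector fields. Indeed, it preserves the filtration by vanishing order and acts on the graded pieces through the linearization. By (F1),
$$[a,\cdot]\text{ is nilpotent on }J_z^kA\text{ for every }k.\tag{3}$$

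### 4.2 Logarithms

Call $b$ *normalized at $z$* if $\phi_b(z)=z$ and $d\phi_b(z)$ is the identity on $V=\operatorname{im}\nu_z$.

**Lemma 3.** Suppose $R\ge1/\rho(z)$, $\|d\phi_b(z)^{\pm1}\|\le R$, and $\delta=d(z,\phi_b(z))\le R^{-N}$ with $N$ large. Then $c^{-1}b$ is normalized at $z$ for some $c=c_1c_2$ with
$$c_1(y)=(y,\xi_0),\qquad c_2(y)=(y,S(y-z)),$$
$$|\xi_0|\le R^C\delta,\qquad\|S\|\le R^C|\phi_b-\mathrm{id}|_{z,1},\qquad\|d\phi_c(z)^{-1}\|\le R^C.$$

*Proof.* Condition (F2) provides $\xi_0$ with $t(z,\xi_0)=\phi_b(z)$. Letting $y\to z$ in (F2) shows that $\nu_z:A_z\to V$ has a right inverse $\sigma$ of norm at most $R^C$. The differential $D$ of $\phi_{c_1}^{-1}\phi_b$ at $z$ preserves $V$. Take $S=\sigma(D-1)\pi_V$, where $\pi_V$ is the orthogonal projection. Then $d\phi_{c_2}(z)=D|_V\oplus1_{V^\perp}$. $\square$

**Lemma 4.** For each $k\ge1$ there is $k'$ with the following property. Let $b$ be normalized at $z$, and put $\eta=|\phi_b-\mathrm{id}|_{z,k'}$. Then $j_z^kb=j_z^k\exp a$ for a polynomial section $a$ of degree at most $k$, nilpotent at $z$, with
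$$|a|_{z,k}\le\rho(z)^{-C}\eta(1+\eta)^C.$$

*Proof.* Take $k'\ge k$ from (F1). The $k'$-jets of normalized bisections form a Lie group. It maps onto $G_z^z$, and the fibres are affine spaces: normalization is an affine condition on the first derivative, and it already forces $d\phi_b(z)$ to be invertible. So the group is connected.

Its Lie algebra consists of jets of sections $a$ such that $\nu a(z)=0$ and the linearization of $\nu a$ vanishes on $V$. The induced map on $\mathcal N_z$ is nilpotent, because the holonomy is unipotent. So these sections are nilpotent at $z$. By (3) and Engel's theorem the group is nilpotent, and its exponential map is therefore onto.

Write $j_z^{k'}b=j_z^{k'}\exp a$. On $k'$-jets of functions we have $\nu a=\log\phi_b^*$, and the logarithmic series terminates. Thus $|\nu a|_{z,k'}\le C\eta(1+\eta)^C$. Apply (F1), and replace $a$ by its Taylor polynomial of degree $k$. $\square$

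### 4.3 Base maps close to the identity

The next proof follows the pattern of Hörmander's induction for division by polynomials [H].

**Lemma 5.** For each $k$ there are $k',N$ with the following property. If $r\le\frac12$, $b$ is a bisection on $B(x,r)$, and $\eta=\|\phi_b-\mathrm{id}\|_{C^{k'}(B(x,r))}\le r^N$, then $|b-1|_{x,k}\le r^{-N}\eta$.

*Proof.* Lemmas 3 and 4 give $k_1,N_1$ such that, at every point $x$,
$$|\phi_b-\mathrm{id}|_{x,k_1}\le\rho(x)^{N_1}\ \Longrightarrow\ |b-1|_{x,k}\le\rho(x)^{-N_1}|\phi_b-\mathrm{id}|_{x,k_1}.\tag{4}$$
Indeed, $j^k_xb=j^k_x(c\exp a)$, where $\xi_0$, $S$ and $a$ are all bounded by $\rho(x)^{-C}|\phi_b-\mathrm{id}|_{x,k_1}$.

We prove the lemma for $x\in Z_j$ and all $k$ by induction on $j$. Let $x\in Z_j\setminus Z_{j-1}$. If $\rho(x)\ge r/2$, use (4).

Otherwise choose $z\in Z_{j-1}$ with $d(x,z)=\rho(x)$, and put $p=k_1+N_1$. For suitable $k'\ge p$ and $N$, the induction hypothesis on $B(z,r/2)$ gives
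$$|b-1|_{z,p}\le\eta_1:=r^{-C}\eta.$$
We can make $\eta_1$ as small as we wish by increasing $N$.

Let $c$ be the Taylor polynomial of $b$ at $z$ of degree $p$, and put $b'=c^{-1}b$. Then $\phi_{b'}-\mathrm{id}$ has $C^p$ norm at most $C\eta_1$, and its $p$-jet at $z$ vanishes. Taylor's formula gives
$$|\phi_{b'}-\mathrm{id}|_{x,k_1}\le C\eta_1\rho(x)^{N_1}.$$
By (4), $|b'-1|_{x,k}\le C\eta_1$. The same bound follows for $b=cb'$. $\square$

### 4.4 Returning trajectories

The next lemma is a version of Yorke's period bound [Y].

**Lemma 6.** For each $k\ge2$ there is $N$ with the following property. Let $a$ be nilpotent at $z$, with $\|a\|_{C^k}\le R$ in the chart and $R\ge2$. Suppose that $\nu_x$ is injective, $d(x,z)\le R^{-N}$ and $\ell(\exp a(x))\le R^{-N}$. Then $|\exp a-1|_{x,k}\le R^N$.

*Proof.* Fix $\delta=R^{-N_0}$ with $N_0$ large, and let $N\gg N_0$. For constant sections $\xi$ with $|\xi|\le\delta$, put
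$$E(\xi)=\exp(a+\xi)(x)\in G_x.$$
By (N2), the trajectory $y(\tau)$ of $\nu(a+\xi)$ from $x$ stays within $R^C\delta$ of $z$.

In the right-invariant frame, $dE(\xi)\xi'=v(1)$, where $v(0)=0$ and
$$\dot v=-[a+\xi,v](y(\tau))+\xi'.\tag{5}$$
Inside the bracket, $v$ is regarded as a constant section. By (3), the matrix of this equation is within $R^C\delta$ of a nilpotent matrix. So (N1) gives $\|dE^{-1}\|\le R^C$. Lifting a path of length at most $R^{-N}$ from $E(0)$ to $1_x$, we find $|\xi|\le\delta$ with $E(\xi)=1_x$.

For this $\xi$ the trajectory is closed. If $U$ is the propagator of its variational equation, then
$$0=\int_0^1\dot y\,d\tau=\Big(\int_0^1U(\tau,0)\,d\tau\Big)\dot y(0).$$
By (N1), $\dot y(0)=0$. Since $\nu_x$ is injective, $a(x)=-\xi$. Hence $|a(z)|\le R^C\delta$.

In the chart of $G$, the right-invariant field of $a$ has the form $(0,Y(y,\xi))$. Here $Y(z,0)=a(z)$ and
$$\partial_\xi Y(z,0)=Da(z)\,\nu_z+O(|a(z)|)=-[a,\cdot]|_{A_z}+O(|a(z)|).$$
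Its full derivative at $1_z$ is block triangular, and is therefore within $R^C\delta$ of a nilpotent matrix. Apply (N2) to this field at $1_z$. $\square$

### 4.5 Proof of Proposition 2

Assume $k\ge2$. By continuity and density, enlarging $K$ and $R$ slightly, we may assume that $\nu_x$ is injective.

Cover $K$ by finitely many charts foliated by bisections, and multiply $b$ on the left by the inverse of the bisection through $b(x)$. This changes $R$ by a factor depending on $K$, and reduces us to the case $b(x)=1_x$.

*Choice of scale.* Let $N_*$ be a large exponent, to be fixed at the end. Put $R_1=R$ and $R_{j+1}=(2R_j)^{N_*}$. Take the least $j\ge1$ with $d(x,Z_j)\le1/R_{j+1}$, and a nearest point $z\in Z_j$. Minimality gives $d(z,Z_{j-1})\ge1/(2R_j)$. Replace $R$ by $2R_j$, which is bounded by a fixed power of the original $R$. Then
$$\rho(z)\ge1/R,\qquad d(x,z)\le\delta:=R^{-N_*}.$$
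The exponents $C$ below do not depend on $N_*$.

*Factorization.* Let $k_1,N_1$ be the exponents of Lemma 5 for $k$, and put $p=k_1+N_1$. Since $\phi_b(x)=x$, we have $d(z,\phi_b(z))\le R^C\delta$. If $k'$ is large enough, Lemmas 3 and 4 give
$$b=c\,(\exp a)\,b',\qquad j_z^pb'=j_z^p1.$$
Here $a$ is polynomial and nilpotent at $z$, with coefficients at most $R^C$. On $B(z,R^{-C})$, the bisections $c^{\pm1}$ have derivatives of each fixed order bounded by $R^C$, and
$$\ell(c(y))\le R^C(\delta+d(y,z)).$$

*The factor $b'$.* By (N2), $\phi_{b'}$ has $C^{p+1}$ norm at most $R^C$ on $B(z,2\delta)$. Taylor's formula at $z$ gives
$$\|\phi_{b'}-\mathrm{id}\|_{C^{k_1}(B(x,\delta))}\le R^C\delta^{N_1+1}.$$
For large $N_*$, Lemma 5 yields $|b'-1|_{x,k}\le R^C\delta$.

*The factor $\exp a$.* Put $x'=\phi_{b'}(x)$. It lies in the orbit of $x$, so $\nu_{x'}$ is injective. Both $x'$ and $\phi_{\exp a}(x')$ are within $R^C\delta$ of $z$. Since $b(x)=1_x$, it follows that $\ell(\exp a(x'))\le R^C\delta$. For large $N_*$, Lemma 6 yields $|\exp a-1|_{x',k}\le R^C$.

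All three factors take values near the units at the relevant points, and their $k$-jets there are bounded by $R^C$. The same bound holds for their product. $\blacksquare$

## 5. Proof of Theorem B

Put
$$\omega(g)=\max\{1,\|\operatorname{hol}(g)\|,\|\operatorname{hol}(g)^{-1}\|\},$$
using the quotient norms. This function is submultiplicative, and $\omega(g^{-1})=\omega(g)$.

It is also the minimum of $\max\{1,\|d\phi_b(s(g))^{\pm1}\|\}$ over bisections $b$ through $g$. Indeed, $d\phi_b$ can be changed by any linear map into the orbit directions, so it can be made block diagonal and isometric along the orbit. A bisection through $g$ extends to a chart foliated by bisections. Hence $\omega$ is upper semicontinuous.

**Lemma 7.** For every $\varepsilon>0$ we have $\omega\le C_\varepsilon e^{\varepsilon\ell}$.

*Proof.* We prove this over $Z_j$ by induction on $j$. By the induction hypothesis, choose $T$ such that $\omega(g)<e^{\varepsilon T}$ whenever $\ell(g)\le T$ and $s(g)\in Z_{j-1}$. By semicontinuity and compactness, this remains true for $s(g)$ in an open set $U\supset Z_{j-1}$.

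The set $D=Z_j\setminus U$ is compact, and $\rho$ is bounded below on it. By (F2), it has a finite partition such that two points in the same piece and the same orbit are joined by an arrow of length at most $1$. The constants below may depend on these choices.

Let $s(g)\in Z_j$. Write $g=g_n\cdots g_1$ with $\ell(g_i)\le T$ and $nT\le\ell(g)+T$. Cut this product at each intermediate unit lying in $D$. A resulting block $e$ with $n_e$ factors satisfies $\omega(e)\le Ce^{\varepsilon Tn_e}$. All blocks except the first and last begin and end in $D$. Call these middle blocks $e_1,\dots,e_m$.

Choose one visited point in each visited piece. Insert arrows of length at most $1$ and their inverses, so that the $e_i$ begin and end at chosen points. The $e_i$ are now the edges of a connected graph with a bounded number of vertices. Choose a spanning tree with root $x$.

A path in the tree uses boundedly many blocks, each at most once. Its product therefore has $\omega\le Ce^{\varepsilon Tn}$. We obtain
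$$e_m\cdots e_1=\gamma'u_m\cdots u_1\gamma^{-1},$$
where $\gamma,\gamma'$ are tree paths, $u_i\in G_x^x$, and $\omega(u_i)\le Ce^{3\varepsilon Tn}$.

By Kolchin's theorem, a group of unipotent matrices is simultaneously triangularizable. So any product of $d=\dim M$ matrices of the form $\operatorname{hol}(u_i)^{\pm1}-1$ vanishes. Expanding the product gives
$$\omega(u_m\cdots u_1)\le\Big(1+2\sum_i\omega(u_i)\Big)^d.$$
Thus $\omega(g)\le Cn^de^{(3d+3)\varepsilon Tn}$. Since $\varepsilon$ is arbitrary, the induction closes. $\square$

The point of the next lemma is that $\Lambda$ does not depend on $k$.

**Lemma 8.** For each finite $F\subset C_c^\infty(G)$ there is $\Lambda$ such that, for all $k$ and all compact $K\subset G$, every word in $F$ of length $n\ge1$ has $C^k(K)$ norm at most $C_{K,k}\Lambda^n$.

*Proof.* Choose $\Lambda_0\ge1$ bounding the submultiplicative norm $\sup_y\int_{G_y}|f|$ for $f\in F$. Fix $\varepsilon>0$. By Lemma 7 there is an integer $T$ such that $\omega<L:=e^{\varepsilon T}$ on the supports of all words of length $T$.

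Cover these supports by finitely many charts $\beta_\alpha(y,\xi)$ with $s\beta_\alpha(y,\xi)=y$. Choose them so that each map $y\mapsto t\beta_\alpha(y,\xi)$ has differential and inverse differential of norm at most $L$, and bounded higher derivatives. Fix a subordinate nonnegative partition of unity.

Write a word as $fh_m\cdots h_1$, where each $h_i$ has length $T$ and $f$ has length between $1$ and $T$. Given $(\alpha_i,\xi_i)_{i\le m}$, put
$$b=\beta_{\alpha_m}(\cdot,\xi_m)\cdots\beta_{\alpha_1}(\cdot,\xi_1),$$
and let $\phi_i$ be the base map of the rightmost $i$ factors. With $x=s(g)$,
$$(fh_m\cdots h_1)(g)=\sum_\alpha\int f\big(g\,b(x)^{-1}\big)\prod_{i=1}^mw_{i,\alpha_i}(\phi_{i-1}(x),\xi_i)\,d\xi.\tag{6}$$
Here $w_{i,\alpha}$ is $h_i$ times the partition function and the fibre density. These weights belong to a fixed finite set of compactly supported smooth functions, and
$$\sum_\alpha\int|w_{i,\alpha}(y,\xi)|\,d\xi\le\Lambda_0^T.$$

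Differentiate (6) at $g\in K$. Only parameters for which all arguments lie in the respective supports contribute. For these, $b(x)$ lies in a compact set independent of $m$, and $b$ is defined on $B(x,cL^{-m})$.

On that ball, $\|D^j\phi_i\|\le C_jL^{ji}$. This is clear for $j=1$. For $j\ge2$ it follows by induction from the chain rule inequality
$$\|D^j\phi_{i+1}\|\le L\|D^j\phi_i\|+C_j'L^{ji}.$$
Also $\|(d\phi_m)^{-1}\|\le L^m$. Proposition 2 therefore bounds the $k$-jet of $b$ at $x$ by $CL^{Nm}$, where $N$ depends only on $k$.

The Leibniz rule produces at most $C(m+1)^k$ terms, and in each at most $k$ weights are differentiated. Sum and integrate in the order $i=m,\dots,1$. Each undifferentiated weight contributes at most $\Lambda_0^T$. Hence
$$\|fh_m\cdots h_1\|_{C^k(K)}\le C_{K,k,\varepsilon}(m+1)^ke^{\varepsilon N'Tm}\Lambda_0^{Tm},$$
where $N'\ge1$ depends only on $k$. Taking $\varepsilon=1/N'$ proves the lemma with $\Lambda=e^2\Lambda_0$. $\square$

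**End of the proof of Theorem B.** Let $\kappa=fuf'$ with $u=\sum u_n\in\mathcal A$, and put $\kappa_n=fu_nf'$. Let $K$ be a compact coordinate cube. By (2) and Lemma 8,
$$\|\kappa_n\|_{C^0(K)}\le Cq^n,\qquad\|\kappa_n\|_{C^k(K)}\le C_{K,k}\Lambda_1^n,$$
with $q<1$ and $\Lambda_1$ independent of $k$. The interpolation inequality for $C^j$ norms gives
$$\|\kappa_n\|_{C^j(K)}\le C\big(q^{1-j/k}\Lambda_1^{j/k}\big)^n.$$
For fixed $j$ and large $k$ this is summable. Thus $\kappa\in C^\infty(G)$. $\blacksquare$

## 6. Proof of Theorem C

Fix an irrational $\alpha\in(1,2)$ such that
$$\operatorname{dist}(n\alpha,\mathbb Z)\le e^{-n^3}\quad\text{for infinitely many }n.\tag{7}$$
A continued fraction with rapidly growing partial quotients provides one.

### 6.1 The algebroid

On $\mathbb C^2$ put
$$r=|z|,\qquad q=|z_1|^2+\alpha|z_2|^2,\qquad\psi=|z_1|^2-|z_2|^2,\qquad h=q^2.$$
Consider the linear vector fields
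$$E=z,\quad I=iz,\quad J=(-\bar z_2,\bar z_1),\quad K=iJ,\quad\Omega=(iz_1,i\alpha z_2).$$
The first four are orthogonal and have length $r$. Moreover,
$$r^2\Omega=qI+\langle\Omega,J\rangle J+\langle\Omega,K\rangle K.\tag{8}$$
Define
$$X_0=\Omega+\psi E,\qquad X_1=hE,\qquad X_2=hJ,\qquad X_3=hK.$$
Direct computation gives
$$\begin{aligned}
{}[X_0,X_1]&=2\psi X_1,\\
[X_0,X_2]&=-(1+\alpha)X_3+4\psi X_2-(J\psi)X_1,\\
[X_0,X_3]&=(1+\alpha)X_2+4\psi X_3-(K\psi)X_1,\\
[X_1,X_2]&=4hX_2-(Jh)X_1,\\
[X_1,X_3]&=4hX_3-(Kh)X_1,\\
[X_2,X_3]&=(Jh)X_3-(Kh)X_2-2h^2I.
\end{aligned}$$
By (8),
$$h^2I=q^3r^2X_0-q\big(r^2\psi X_1+\langle\Omega,J\rangle X_2+\langle\Omega,K\rangle X_3\big).$$
Thus the $X_i$ are the anchors of a frame of a Lie algebroid with polynomial structure functions. These functions differ from their values at $0$ by $O(r^2)$. For $r\le1$, the definitions and (8) give
$$|dr(\nu a)|\le Cr^3|a|,\qquad|\nu a|\ge cr^5|a|.\tag{9}$$

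Identify the unit ball with a neighbourhood of a point $p\in S^4$. Glue this algebroid to the tangent bundle of $M_0=S^4\setminus\{p\}$ by the anchor. Choose a metric making the $X_i$ orthonormal near $p$, and extend $r$ to a positive smooth function on $M_0$. The inequalities (9) are uniform degeneracy. They also show that $1/r$ is Lipschitz on $M_0$.

### 6.2 The groupoid

Debord [D] proved that an algebroid whose anchor is injective on a dense open set has a source-connected integration, possibly non-Hausdorff, which restricts to the holonomy groupoid on that set. Here this gives
$$G=(M_0\times M_0)\sqcup H.$$
The group $H$ is connected, with Lie algebra $\mathbb R\ltimes\mathbb R^3$, where $X_0$ acts by an infinitesimal rotation.

For $\zeta=(\tau,w)\in\mathbb R\times\mathbb R^3$ write $w\cdot X=\sum_{i=1}^3w_iX_i$. For $y$ near $p$ put
$$\Phi_y(\zeta)=\big(\exp(\tau X_0)\exp(w\cdot X)\big)(y)\in G_y.$$
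The map $\Phi_p$ is the universal covering of $H$, and it pulls the metric back to the Euclidean one. The map $(y,\zeta)\mapsto\Phi_y(\zeta)$ is a local diffeomorphism at every $(p,\zeta)$.

*Claim.* If $y_n\in M_0$ and $1_{y_n}\to\Phi_p(\tau,w)$, then $(\tau,w)=0$.

To prove it, write $1_{y_n}=\Phi_{y_n}(\tau_n,w_n)$ with $(\tau_n,w_n)\to(\tau,w)$, and put $r_n=|y_n|$. The time-$\sigma$ flow of $X_0$ is $y\mapsto(1-2\sigma\psi(y))^{-1/2}e^{\sigma\Omega}y$. Hence
$$(1+2\tau_n\psi(y_n))^{-1/2}e^{-\tau_n\Omega}y_n=y_n+O(r_n^5).\tag{10}$$
Suppose $\tau\ne0$. Comparing norms gives $\psi(y_n)=O(r_n^4)$. A limit point of $y_n/r_n$ then has $|z_1|=|z_2|$ and is fixed by $e^{\tau\Omega}$. This is impossible because $\alpha$ is irrational.

So $\tau=0$, and (10) gives $\tau_n=O(r_n^4)$. Expanding both flows to first order gives
$$(\tau_nX_0+w_n\cdot X)(y_n)=O(r_n^9).$$
By (9), $w_n\to0$. This proves the claim.

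The claim shows that the units are closed, so $G$ is Hausdorff. Applied to preimages of $1_p$, it shows that $\Phi_p$ is injective. Thus $H$ is isometric to $\mathbb R^4$.

### 6.3 Large, almost flat charts

**Lemma 9.** There is $c>0$ such that, for small $r=|y|$, the metric pulled back by $\Phi_y$ differs from the Euclidean metric by $O(r)$ in $C^1$ on the ball of radius $D=r^{-c}$.

*Proof.* For $c<1$, (9) keeps the trajectories defining $\Phi_y$ within $2r$ of $p$. Along them, the structure functions and their $X_i$-derivatives differ from their values at $p$ by $O(r^2)$.

The field $\partial_\tau$ maps to $X_0$. As in (5), the frame components of the image of $\partial_{w_i}$ are found in two steps. First solve $\dot v=-[w\cdot X,v]+X_i$, $v(0)=0$, for time one. Then solve $\dot v=-[X_0,v]$ for time $\tau$.

At $p$, the first coefficient matrix has square zero and norm $O(D)$, and the second is skew-symmetric. Duhamel's formula, applied to these equations and their $w$-derivatives, bounds the $C^1$ error by $O(r^2D^C)$. Take $c$ small. $\square$

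This implies polynomial growth. If $r(y)$ is small and $1\le R\le D/2$, path lifting shows that the fibre ball $B(y,R)$ lies in $\Phi_y(B(0,2R))$. Its volume is therefore $O(R^4)$. In the remaining cases with $R\ge1$, we have $1/r\le CR^{1/c}$ on $B(y,R)$, because $1/r$ is Lipschitz. Then (9) bounds the volume by a fixed power of $R$.

### 6.4 Failure of Hölder continuity

Let $\Delta\ge0$ be the fibrewise Laplacian, $P=1+\Delta$ and $\zeta_1=(1,0)$. Choose $f_0\in C_c^\infty(\mathbb R^4)$, nonnegative, supported in a small ball about $0$, with $f_0(0)>0$.

Using the charts near $(p,0)$ and $(p,\zeta_1)$, define nonnegative $f,f'\in C_c^\infty(G)$ by
$$f(\Phi_y(\zeta))=f_0(\zeta),\qquad f'(\Phi_y(\zeta_1+\zeta))=f_0(\zeta)$$
for small $\zeta$ and $y$ near $p$, cutting off in $y$ and extending by zero. Put
$$\Theta(y)=\int_{G_y}f'\,P_y^{-1}f.$$
If the kernel of $P^{-1}$ were Hölder near the non-unit $\Phi_p(\zeta_1)$, then $\Theta$ would be Hölder near $p$ once the support of $f_0$ is small enough. We show that it is not.

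The function $\varphi=P_p^{-1}f_0$ on $\mathbb R^4$ is positive and decays exponentially with all derivatives. Let $\chi\ge0$ be a cutoff with bounded derivatives, supported in $B(0,D)$ and equal to $1$ on $B(0,D/2)$. By Lemma 9, the operator $1+\Delta$ of the pulled-back metric sends $\chi\varphi$ to $f_0$ plus an error of $L^1$ norm $O(r)$.

Push forward by $\Phi_y$, summing over preimages. This commutes with the Laplacians, does not increase $L^1$ norms, and sends $f_0$ to $f|_{G_y}$. Since $P_y^{-1}$ is an $L^1$ contraction,
$$\Theta(y)=\int_{B(0,D)}(f'\circ\Phi_y)\,\chi\varphi\,d\mathrm{vol}+O(r),\tag{11}$$
where the volume is that of the pulled-back metric. The integrand is nonnegative. The set $\zeta_1+\operatorname{supp}f_0$ contributes $\Theta(p)+O(r)$.

Now take a large $n$ satisfying (7). Choose $y_n$ with $\psi(y_n)=0$ and $|y_n|=r_n=e^{-n^3/5}$. On the cone $\psi=0$ the flow of $X_0$ is $e^{\tau\Omega}$. Put
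$$\zeta_2=(1+2\pi n,0)\in B(0,D/4).$$
By (7), the targets of $\Phi_{y_n}(\zeta_1)$ and $\Phi_{y_n}(\zeta_2)$ are at Euclidean distance $O(r_n^6)$. By (9), their distance in $G_{y_n}=M_0$ is $O(r_n)$.

Hence $f'\circ\Phi_{y_n}$ has a fixed positive lower bound on a ball of fixed radius about $\zeta_2$. On that ball $\varphi\ge e^{-Cn^2}$. So (11) gives
$$\Theta(y_n)-\Theta(p)\ge ce^{-Cn^2}-Cr_n.\tag{12}$$
This is not $O(r_n^\lambda)$ for any $\lambda>0$.

For the heat kernel, use $\varphi=e^{-\theta\Delta_p}f_0$. On bounded time intervals, the pushforward of $\chi\varphi$ solves the heat equation up to an $L^1$ error $O(r)$, with initial value $f|_{G_y}$. Duhamel's formula and $L^1$ contractivity give (11) with $e^{-\theta\Delta}$ in place of $P^{-1}$. The Euclidean Gaussian gives the same lower bound near $\zeta_2$, so (12) holds again. This proves part 1.

### 6.5 Failure of the smooth extension property

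Take $\varphi=P_p^{-1}f_0$ again. It is the restriction to $H$ of $P^{-1}f\in\mathcal J$, so it lies in the exponentially decaying calculus on $H$.

Suppose the smooth extension property [So1, Definition 4.1] holds. Apply it with operator $P$, $\kappa=f$ and $\varphi_0=0$. It provides an exponentially decaying extension $\bar\varphi\in C^\infty(G)$ of $\varphi$, and $\varepsilon,\lambda>0$, such that
$$|f-P\bar\varphi|\le Ce^{-\varepsilon\ell}(r\circ s+r\circ t)^\lambda.$$
Since $1/r$ is Lipschitz, $r\circ t\le(1+C\ell)\,r\circ s$. So the right side is $O(r(y)^\lambda)$, uniformly on $G_y$. The function $P_y^{-1}f-\bar\varphi|_{G_y}$ tends to zero at infinity, and the maximum principle gives
$$\|P_y^{-1}f-\bar\varphi|_{G_y}\|_\infty=O(r(y)^\lambda).$$
The function $y\mapsto\int_{G_y}f'\bar\varphi$ is smooth and equals $\Theta(p)$ at $p$. Therefore
$$\Theta(y)-\Theta(p)=O\big(r(y)^{\min(1,\lambda)}\big),$$
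which contradicts (12). $\blacksquare$

## References

- [BM] E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).
- [Bo] K. Bohlen, *A Volterra calculus for Lie groupoids*, arXiv:2511.00991.
- [D] C. Debord, *Holonomy groupoids of singular foliations*, J. Differential Geom. 58 (2001).
- [DLR] C. Debord, J.-M. Lescure, F. Rochon, *Pseudodifferential operators on manifolds with fibred corners*, arXiv:1112.4575.
- [DMS] S. Demko, W. Moss, P. Smith, *Decay rates for inverses of band matrices*, Math. Comp. 43 (1984).
- [DS] C. Debord, G. Skandalis, *Lie groupoids, pseudodifferential calculus and index theory*, arXiv:1907.05258.
- [H] L. Hörmander, *On the division of distributions by polynomials*, Ark. Mat. 3 (1958).
- [LMN] R. Lauter, B. Monthubert, V. Nistor, *Spectral invariance for certain algebras of pseudodifferential operators*, J. Inst. Math. Jussieu 4 (2005).
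- [LV] J.-M. Lescure, S. Vassout, *On evolution equations for Lie groupoids*, arXiv:2010.00227.
- [MM] R. Mazzeo, R. Melrose, *Pseudodifferential operators on manifolds with fibred boundaries*, Asian J. Math. 2 (1998).
- [Mo] O. Mohsen, *Differential operators on C\*-algebras and applications to smooth functional calculus and Schwartz functions on the tangent groupoid*, arXiv:2210.08670.
- [NWX] V. Nistor, A. Weinstein, P. Xu, *Pseudodifferential operators on differential groupoids*, Pacific J. Math. 189 (1999).
- [Sh] M. Shubin, *Spectral theory of elliptic operators on non-compact manifolds*, Astérisque 207 (1992).
- [So1] B. K. So, *On the full calculus of pseudo-differential operators on boundary groupoids with polynomial growth*, arXiv:1111.7274.
- [So2] B. K. So, *Exponential coordinates and regularity of groupoid heat kernels*, arXiv:1210.4729.
- [V] S. Vassout, *Unbounded pseudodifferential calculus on Lie groupoids*, J. Funct. Anal. 236 (2006).
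- [Y] J. Yorke, *Periods of periodic solutions and the Lipschitz constant*, Proc. Amer. Math. Soc. 22 (1969).
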